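# Every link is a topological ℂ-boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boileau and Rudolph proved that some links, such as the figure-eight knot, cannot be cut out of a complex plane algebraic curve by a smoothly embedded 4-ball. We solve the corresponding problem for topologically embedded balls with collared boundary. Every oriented link can be cut out by such a ball, and the degree of the curve can be taken of the optimal order. We also determine which locally flat surfaces in the 4-ball are pieces of algebraic curves. The answer depends only on the fundamental groups of the complements of the surface and of its boundary.

## 1. Introduction

An oriented link is a *ℂ-boundary* if it has the form $(\partial B,A\cap\partial B)$, where $A\subset\mathbb C^2$ is an algebraic curve and $B$ is a smoothly embedded 4-ball [3]. It is a *strong* ℂ-boundary if $A\setminus B$ can be chosen connected [11]. Pseudoconvex balls give only quasipositive links [2]. Arbitrary smooth balls give more, but not all links: Boileau and Rudolph [3] deduced from the Thom Conjecture [10] that many knots are not even concordant to ℂ-boundaries.

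The Thom Conjecture fails for locally flat surfaces [16], [12], so one can ask which links occur when $B$ is only topologically embedded. The closest result known to me is due to Borodzik and Feller [4]: every link is topologically concordant to a strongly quasipositive link, hence to a ℂ-boundary. This says nothing about the isotopy class of the link, or about the surface $A\cap B$.

In this paper both questions are answered. In §2 we show that every link is a strong topological ℂ-boundary (Corollary 2.7). In §3 we prove that a locally flat surface $F\subset B^4$ is a topological piece of an algebraic curve if and only if a certain quotient $Q(F)$ of $\pi_1(B^4\setminus F)$ is infinite cyclic (Theorem 3.2). In §4 we consider the smooth problem in higher dimensions and pose some questions.

The proof combines two known tools. The first is Rudolph's idea [16], developed in [1], of finding subsurfaces of Milnor fibres whose boundaries have trivial Alexander polynomial. The second is the uniqueness theorem of Conway and Powell [5]. In [16] and [1] such subsurfaces are replaced by disks in order to lower the genus. Here the curve stays fixed, and the subsurface is shown to contain every admissible $F$.

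## 2. A construction of topological ℂ-boundaries

### 2.1. Notation and terminology

All manifolds are oriented. A *surface in $B^4$* is compact, locally flat and properly embedded. We assume that it is non-empty, has no closed components, and is radial near its boundary, which is a smooth link.

Let $\Sigma$ be a locally flat surface which is a closed subset of a 4-manifold $X$. A surface $F\subset B^4$ is a *piece* of $\Sigma$ if there is an orientation preserving topological embedding $\varphi$ of the ball of radius 2 into $\operatorname{Int}X$ such that
$$\varphi^{-1}(\Sigma)=F\cup\{tx\mid x\in\partial F,\ 1\le t\le2\}$$
as oriented surfaces. We identify $F$ with $\varphi(F)$. The piece is *smooth* if $\varphi$ is smooth. A piece of a piece is again a piece.

When $\Sigma$ is an algebraic curve $A\subset\mathbb C^2$, we allow singular points outside the image of $\varphi$. A link is a *topological ℂ-boundary* if it bounds a piece $F$ of an algebraic curve $A$. It is *strong* if $A\setminus F$ can be chosen connected.

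A curve of degree $d$ is *generic* if its projective closure is nonsingular and transverse to the line at infinity. The equations of such curves form a non-empty Zariski open set, which is connected. Hence all generic curves of degree $d$ are ambiently isotopic and have the same pieces.

A *ℤ-surface* is a connected surface in $B^4$, or a closed connected locally flat surface in $S^4$, whose complement has fundamental group $\mathbb Z$.

For a Seifert surface $S\subset S^3$, let $\widehat S\subset B^4$ be obtained by pushing its interior into the ball. If $S$ is connected, then $\widehat S$ is a ℤ-surface. Indeed, cutting the exterior of $\widehat S$ along the trace of the push gives a ball, so its fundamental group is an HNN extension of the trivial group.

### 2.2. A model piece

We use the following result.

**Theorem 2.1.** *Let $K\subset S^3$ be a knot with Alexander polynomial 1.*

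(a) (Freedman; see [7, §11.7].) *$K$ bounds a ℤ-surface which is a disk.*

(b) (Conway and Powell [5].) *Any two ℤ-surfaces in $B^4$ with boundary $K$ and of the same genus $h\ge3$ are topologically ambiently isotopic rel boundary.*

**Lemma 2.2.** *Let $S'$ be a Seifert surface and $S\subset\operatorname{Int}S'$ a compact smooth subsurface. Then $\widehat S$ is a smooth piece of $\widehat{S'}$.*

*Proof.* Let $t\in[0,1]$ be the depth coordinate in a collar $S^3\times[0,1]$ of $\partial B^4$. The surface $\widehat{S'}$ is the graph of a function $u:S'\to[0,1/2]$ which is positive on $\operatorname{Int}S'$ and zero on $\partial S'$.

Choose a smooth function $v:S^3\to(0,1)$ such that $u-v$ is positive on $\operatorname{Int}S$, is negative on $S'\setminus S$, and has $0$ as a regular value. The hypersurface $t=v(x)$ bounds a smaller ball. This ball meets $\widehat{S'}$ in the graph of $u$ over $S$. In the coordinate $t-v(x)$, this is the graph of $u-v$ over $S$, which is $\widehat S$. ∎

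Let $W$ be the standard genus one Seifert surface of the positive untwisted Whitehead double of the right-handed trefoil. Its boundary has Alexander polynomial 1, and $W$ is a quasipositive surface [18]. By [17], every quasipositive surface is isotopic to a subsurface of the fibre surface of a torus link $T(m,m)$. Fix such an $m$ for $W$ and put
$$N=m(m+1)/2.$$

The Milnor fibre of an ordinary $m$-fold point is the pushed-in fibre surface of $T(m,m)$ [15]. By Lemma 2.2, $\widehat W$ is a smooth piece of this Milnor fibre.

**Proposition 2.3.** *Let $h\ge1$ and let $A$ be a generic curve of degree $d\ge N\lceil\sqrt h\,\rceil$. Then $A$ has a smooth piece $P_h$ which is a ℤ-surface of genus $h$ bounded by a knot with Alexander polynomial 1. Moreover, $A\setminus P_h$ is connected.*

*Proof.* Put $s=\lceil\sqrt h\,\rceil$. For $j=0,\dots,m-1$, take all the lines $x+jy=\mathrm{const}$ which meet the grid $\{1,\dots,s\}^2$. There are at most $(j+1)s$ of them for each $j$, hence at most $Ns$ in total. Add lines missing the grid so that there are exactly $d$ lines.

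Each grid point is an ordinary $m$-fold point of their union. A small generic perturbation of the equation gives a generic curve which meets small balls around the grid points in Milnor fibres. We may assume that this curve is $A$. Thus there are $h$ disjoint smooth balls, each cutting a copy of $\widehat W$ out of $A$.

The curve $A$ is connected, and each copy of $\widehat W$ has connected boundary. So the complement of these copies in $A$ is connected. Join the balls in a chain by disjoint arcs lying in this complement, and add thin tubular neighbourhoods of the arcs.

After smoothing the corners we obtain a ball which meets $A$ in the boundary connected sum $P_h$ of $h$ copies of $\widehat W$. The group of $P_h$ is an amalgam of infinite cyclic groups along their generators, hence it is $\mathbb Z$. The knot $\partial P_h$ is a connected sum of copies of $\partial W$, so its Alexander polynomial is 1. Since $\partial P_h$ is connected, so is $A\setminus P_h$. ∎

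### 2.3. The construction

**Proposition 2.4.** *Let $\Sigma\subset S^4$ be a ℤ-surface of genus $h\ge3$, and let $A$ be a generic curve of degree $d\ge N\lceil\sqrt h\,\rceil$. Then every piece $F$ of $\Sigma$ is a piece of $A$. If $\Sigma\setminus F$ is connected, one can arrange that $A\setminus F$ is connected.*

*Proof.* Let $K=\partial P_h$, and let $D$ be a disk bounded by $K$ as in Theorem 2.1(a). Choose a point of $\Sigma$ outside the image of the embedding which defines $F$. At this point and at an interior point of $D$, form the connected sum of pairs
$$(B^4,P')=(B^4,D)\,\#\,(S^4,\Sigma).$$
Then $F$ is a piece of $P'$.

The surface $P'$ has genus $h$ and boundary $K$. By van Kampen's theorem, its group is the amalgam of the groups of $D$ and $\Sigma$ along a meridian, which is $\mathbb Z$. By Theorem 2.1(b), a homeomorphism of $B^4$ fixing the boundary takes $P'$ to $P_h$. Hence $F$ is a piece of $P_h$, and therefore of $A$.

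If $\Sigma\setminus F$ is connected, then so is $P'\setminus F$. The set $A\setminus F$ is the union of the image of $P'\setminus F$ and the closure of $A\setminus P_h$. These two connected sets both contain $K$. ∎

Let $F$ be a surface in $B^4$ with boundary $L$. Put
$$G=\pi_1(B^4\setminus F),\qquad H=\pi_1(S^3\setminus L).$$
Each of these groups has a homomorphism $\operatorname{lk}$ onto $\mathbb Z$ sending all positive meridians to 1. Let $H_0$ be the kernel of $\operatorname{lk}:H\to\mathbb Z$. Define
$$Q(F)=G\big/\langle\!\langle\,\text{image of }H_0\,\rangle\!\rangle .$$
Note that $\operatorname{lk}$ induces an epimorphism $Q(F)\to\mathbb Z$.

**Proposition 2.5.** *Suppose that $Q(F)\cong\mathbb Z$. Let $S$ be a connected Seifert surface of $L=\partial F$, and put*
$$h=\max\Big(3,\ 1-\tfrac12\big(\chi(F)+\chi(S)\big)\Big).$$
*Then $F$ is a piece of every generic curve $A$ of degree $d\ge N\lceil\sqrt h\,\rceil$, with $A\setminus F$ connected.*

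*Proof.* Write $S^4$ as the union of two balls. Put $F$ in the first one. Push $S$ into the second one and reverse its orientation. The union is a closed connected locally flat surface $\Sigma$ of genus $1-\frac12(\chi(F)+\chi(S))$. After adding tubes to $S$ if necessary, we may assume that the genus is $h$. Clearly $F$ is a piece of $\Sigma$, and $\Sigma\setminus F$ is connected.

The complement of $\Sigma$ in the second ball has group $\mathbb Z$, and the map from $H$ to this group is $\operatorname{lk}$. This map is onto with kernel $H_0$. Hence van Kampen's theorem gives
$$\pi_1(S^4\setminus\Sigma)=G*_H\mathbb Z=Q(F)\cong\mathbb Z .$$
It remains to apply Proposition 2.4. ∎

**Example 2.6.** If $F$ is a ℤ-surface, then $Q(F)\cong\mathbb Z$. The same holds whenever $H\to G$ is onto, because then the image of $H_0$ is the whole kernel of $\operatorname{lk}:G\to\mathbb Z$. In particular, every ribbon surface is a piece of an algebraic curve.

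**Corollary 2.7.** *Every oriented link $L$ is a strong topological ℂ-boundary. If $S$ is a connected Seifert surface of $L$, then $L$ is cut out of every generic curve of degree*
$$d\ \ge\ N\Big\lceil\sqrt{\max(3,b_1(S))}\,\Big\rceil .$$

*Proof.* Apply Proposition 2.5 to $F=\widehat S$, and note that $1-\chi(S)=b_1(S)$. ∎

In this case $\Sigma$ is the double of $S$. The use of this double to present a link as a cross-section of an unknotted surface is well known; see, for example, [14].

**Example 2.8.** The figure-eight knot is not smoothly concordant to any ℂ-boundary [3]. By Corollary 2.7, it is nevertheless cut out of a nonsingular algebraic curve by a topological ball. The piece inside the ball can be chosen to be its pushed-in fibre surface.

**Example 2.9.** The square root in Corollary 2.7 is the optimal order of growth. The torus knot $T(2,2k+1)$ has a Seifert surface with $b_1=2k$. By the signature bound, every locally flat surface in $B^4$ bounded by this knot has genus at least $k$. A piece of a curve of degree $d$ has genus at most $(d-1)(d-2)/2$. Hence $d>\sqrt{2k}$.

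## 3. Pieces of algebraic curves

### 3.1. A restriction

The theorem of Deligne and Fulton [6] says that the complement of a nodal curve in $\mathbb{CP}^2$ has abelian fundamental group. Applied to the union of a generic curve and the line at infinity, it gives the following statement.

**Theorem 3.1.** *If $A$ is a generic curve, then $\pi_1(\mathbb C^2\setminus A)\cong\mathbb Z$, and this group is generated by a meridian.*

We now show that the hypothesis of Proposition 2.5 is also necessary.

**Theorem 3.2.** *For a surface $F\subset B^4$, the following conditions are equivalent:*

1. *$F$ is a piece of an algebraic curve in $\mathbb C^2$;*
2. *$F$ is a piece of every generic curve $A$ of sufficiently large degree, with $A\setminus F$ connected;*
3. *$Q(F)\cong\mathbb Z$.*

*Proof.* The implication (3) ⇒ (2) is Proposition 2.5, and (2) ⇒ (1) is evident. Let us prove (1) ⇒ (3).

Let $F$ be cut out of $A=\{f=0\}$ by an embedding $\varphi$, where $f$ is reduced. The curve $A$ is nonsingular near the compact image of $\varphi$. So a sufficiently small perturbation of $f$ changes $A$ there by a small isotopy, which extends to a compactly supported isotopy of $\mathbb C^2$. Composing $\varphi$ with this isotopy, we may assume that $A$ is generic.

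Put $B=\varphi(B^4)$. The set $\mathbb C^2\setminus B$ is connected by Alexander duality, and it stays connected after $A$ is removed. Let $G'$ be the fundamental group of $\mathbb C^2\setminus(A\cup\operatorname{Int}B)$. The pair $(\partial B,A\cap\partial B)$ is bicollared, so van Kampen's theorem and Theorem 3.1 give
$$G*_HG'=\pi_1(\mathbb C^2\setminus A)\cong\mathbb Z .$$

Let $\mu\in Q(F)$ be the image of a positive meridian of $L$. Consider the projection $G\to Q(F)$ and the homomorphism
$$G'\to Q(F),\qquad \gamma\mapsto\mu^{\operatorname{lk}(\gamma,A)} .$$
Every element of $H$ is a power of the chosen meridian times an element of $H_0$. Hence the two homomorphisms agree on $H$, and they define a homomorphism $\pi_1(\mathbb C^2\setminus A)\to Q(F)$.

This homomorphism is onto because $G\to Q(F)$ is onto. Thus $Q(F)$ is cyclic. Since it maps onto $\mathbb Z$, it is infinite cyclic. ∎

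**Example 3.3.** Let $F$ satisfy $Q(F)\cong\mathbb Z$, and let $R\subset S^4$ be a 2-knot with group $\pi$. The group of $F\#R$ is the amalgam of $G$ and $\pi$ along a meridian. All meridians of $F$ generate $Q(F)$, so $Q(F\#R)\cong\pi$. Therefore $F\#R$ is a piece of an algebraic curve if and only if $\pi\cong\mathbb Z$.

Taking the spun trefoil for $R$, we see that every link also bounds smooth surfaces which are not pieces of any algebraic curve, even topologically.

### 3.2. Other hypersurfaces

The sphere $\partial B$ can be replaced by any closed hypersurface. Transversality below is understood in the topological sense.

**Proposition 3.4.** *Let $M\subset\mathbb R^4$ be a closed connected smooth 3-manifold, and let $L\subset M$ be a non-empty oriented link. The following conditions are equivalent:*

1. *there are a nonsingular algebraic curve $A$ and a topological embedding $\psi$ of a neighbourhood of $M$ into $\mathbb C^2$ such that $\psi(M)$ meets $A$ transversally along $\psi(L)$;*
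2. *$[L]=0$ in $H_1(M;\mathbb Z)$.*

*Proof.* Suppose that (1) holds with $A=\{f=0\}$ and $f$ reduced. The argument of $f\circ\psi$ is a map $M\setminus L\to S^1$ of degree one on each positive meridian. Hence $[L]=0$.

Conversely, let $S\subset M$ be a connected Seifert surface of $L$ with $b_1(S)\ge3$. In a bicollar of $M$, let $\Sigma$ be the boundary of $S\times[-1,1]$ with its corners smoothed. It meets $M$ transversally along $L$. It bounds a handlebody, so it is unknotted and hence is a ℤ-surface.

Remove from $(S^4,\Sigma)$ a small standard open ball centred at a point of $\Sigma\setminus M$. What remains is a piece of $\Sigma$ whose ambient ball contains $M$ in its interior. Now apply Proposition 2.4. ∎

## 4. Concluding remarks

### 4.1. Higher dimensions

In higher dimensions a similar construction works smoothly. Let $q\ge2$, and let $K\subset S^{2q+1}$ be a smoothly embedded homotopy $(2q-1)$-sphere. Call $K$ a *ℂ-boundary* if it is cut out transversally from a nonsingular algebraic hypersurface of $\mathbb C^{q+1}$ by a smoothly embedded ball.

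Recall that $K$ is *simple* if it bounds a $(q-1)$-connected Seifert manifold. By Levine's theorem [13], two simple knots with a common Seifert matrix are isotopic.

**Proposition 4.1.** *If $q\ge3$, every simple knot in $S^{2q+1}$ is a ℂ-boundary.*

*Proof.* Let $V$ be a Seifert matrix of the knot, of size $r$. The Seifert form of $W$ is isomorphic to $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$, which is isomorphic to its own negative. A boundary connected sum of $r$ copies of $W$ is quasipositive, so it lies in the fibre surface of some $T(k,k)$ [17].

Let $P\subset S^{2q+1}$ be the fibre of the singularity
$$x^k+y^k+z_1^2+\dots+z_{q-1}^2 .$$
Adding squares changes the Seifert form only by a sign [19]. So there are classes $a_1,b_1,\dots,a_r,b_r\in H_q(P)$ on which the Seifert form $\theta$ satisfies
$$\theta(a_i,b_j)=\delta_{ij},\qquad \theta(a_i,a_j)=\theta(b_i,a_j)=\theta(b_i,b_j)=0 .$$
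The classes $e_i=a_i+\sum_jV_{ji}b_j$ then satisfy $\theta(e_i,e_j)=V_{ij}$.

Since $P$ is $(q-1)$-connected [15], the $e_i$ are represented by a map from a wedge of $q$-spheres to $P$. This map is 1-connected, and $q\le\dim P-3$. By Wall's embedding theorem [20], it is homotopic to a homotopy equivalence onto a compact codimension zero submanifold $S\subset\operatorname{Int}P$ with simply connected boundary.

The Seifert matrix of $S$ is $V$, so the intersection form of $S$ is unimodular and $\partial S$ is a homotopy sphere. By [13], $\partial S$ is isotopic to the given knot. The proof of Lemma 2.2 is valid in any dimension. It shows that the pushed-in $S$ is cut out of the Milnor fibre by a smooth ball. ∎

The case $q=2$ is different, because the hypersurface is then a 4-manifold.

**Proposition 4.2.** *If a smooth knot $K\cong S^3$ in $S^5$ is a ℂ-boundary, then it bounds a smooth contractible 4-manifold in $B^6$. In particular, knots of non-zero signature are not ℂ-boundaries.*

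*Proof.* A small perturbation of the equation, with terms of higher degree if necessary, does not change the piece $F=A\cap B$. So we may assume that the projective closure $X$ of $A$ is a nonsingular surface of degree at least 5.

Such a surface is simply connected, minimal and of general type. Hence in any smooth connected sum decomposition of $X$, one summand is a homotopy sphere [9]. The sphere $K$ gives such a decomposition. The part outside $B$ contains the curve at infinity, which has positive self-intersection. Therefore $F$ is contractible.

Finally, the union of $F$ and a Seifert manifold of $K$ bounds in $B^6$, so the Seifert manifold has signature zero. ∎

### 4.2. Some open questions

The balls constructed in §2 come from Theorem 2.1, and the proof gives no control over their convexity. Gompf [8] has shown that many topologically embedded domains in $\mathbb C^2$ can be isotoped to Stein ones. Here one would need such an isotopy which preserves the intersection with the curve.

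**Question 4.3.** Can every link be cut out of an algebraic curve by a topological ball whose interior is Stein?

**Question 4.4.** What is the least degree of a curve from which the figure-eight knot can be cut out topologically?

**Question 4.5.** Is every simple slice knot in $S^5$ a ℂ-boundary?
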